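\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gain}{{\rm gain}}
\newcommand{\IND}{{\bf 1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{On the price of misspecification in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimax excess risk, for the squared loss, of the $s$-H\"older ball on $[0,1]^d$ when the only assumption on the data is that the response is bounded. With $N$ observations it is of the order of $N^{-2s/(2s+d)}$ if $d \leq 3s$ and of $N^{-2s/(2d-s)}$ if $d \geq 3s$. For every $d>2s$ this is polynomially faster than the known rate $N^{-s/d}$. The rate is attained, with the optimal dependence on the confidence level, by aggregating midpoints and then adding one shrunken histogram of the residuals. We also close the gap left by Rakhlin, Sridharan and Tsybakov for general classes with entropy exponent $p>2$.
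\end{abstract}

\section{Introduction}
Let $(X,Y)$ be a random pair in $\Omega \times [-1,1]$, let $\mu$ be the law of $X$, and let $F$ be a class of functions from $\Omega$ to $[-1,1]$. The {\it risk} and the {\it excess risk} of a function $g$ are
$$
R(g)=\E(g(X)-Y)^2 \ \ \ {\rm and} \ \ \ {\cal E}(g)=R(g)-\inf_{f \in F} R(f).
$$
One observes $N$ independent copies of $(X,Y)$ and looks for a function with a small excess risk. The problem is {\it well specified} if the regression function $\E(Y|X)$ is known to belong to $F$, and {\it misspecified} if nothing is known about it. This article is about how much harder the second problem is than the first.

\begin{Definition} \label{def:regret}
A procedure is a possibly randomized map that assigns to a sample $(X_i,Y_i)_{i=1}^N$ a bounded measurable function $\tilde f$ on $\Omega$. It is proper if $\tilde f$ always belongs to $F$. The minimax regret of $F$ is
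$$
V_N(F)=\inf \, \sup \, \E \, {\cal E}(\tilde f),
$$
where the infimum is over all procedures and the supremum is over all laws of $(X,Y)$ on $\Omega \times [-1,1]$.
\end{Definition}

The main example is the H\"older ball. Given $s>0$, put $\ell=\lceil s \rceil-1$ and let $H^s_d$ consist of the functions on $[0,1]^d$ whose partial derivatives of order $0,\ldots,\ell$ are bounded by $1$, and whose derivatives of order $\ell$ satisfy $|D^\alpha f(x)-D^\alpha f(y)| \leq \|x-y\|_\infty^{s-\ell}$. Its well-specified minimax rate is $N^{-2s/(2s+d)}$ for all $s$ and $d$ \cite{Sto}. As far as we know, the order of $V_N(H^s_d)$ has not been determined for any $d>2s$, not even for Lipschitz functions of three variables.

\subsection{Entropy and regret}
The known estimates depend on $F$ through its covering numbers. Assume that for every finitely supported probability measure $\nu$ and every $0<r<1$,
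\begin{equation} \label{eq:entropy}
\log {\cal N}(r,F,L_2(\nu)) \leq C_0 r^{-p}.
\end{equation}
The H\"older ball satisfies \eqref{eq:entropy} with $p=d/s$. The benchmark is the following result of Rakhlin, Sridharan and Tsybakov.

\begin{Theorem} \label{thm:RST} \cite{RST}
If $F$ satisfies \eqref{eq:entropy}, then its well-specified minimax rate is at most $cN^{-2/(p+2)}$, and
$$
V_N(F) \leq cN^{-2/(p+2)} \ \ {\rm if} \ p<2, \ \ \ \ \ \ V_N(F) \leq cN^{-1/p} \ \ {\rm if} \ p>2,
$$
where $c$ depends only on $p$ and $C_0$. For every $p>2$ there is a class that satisfies \eqref{eq:entropy} and for which $V_N(F) \geq c'(p)N^{-1/(p-1)}$.
\end{Theorem}

Thus misspecification costs nothing when $p<2$. When $p>2$ the upper and lower bounds do not match, and two questions remain. Can $N^{-1/p}$ be improved under \eqref{eq:entropy} alone? And what is the true rate for the classes one actually uses?

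There are good reasons to expect the answer $N^{-1/p}$. It is the rate that entropy bounds yield for empirical risk minimization \cite{BM}, it is the order of the Rademacher averages of $H^s_d$, and it is the minimax rate in the sequential version of the problem \cite{RS}. Also, $H^s_d$ is convex, and the usual motive for leaving a class is its lack of convexity.

\subsection{The optimal rate}
Nevertheless, $N^{-1/p}$ is the wrong rate for every H\"older ball with $p>2$, and the transition occurs at $p=3$. Set
\begin{equation} \label{eq:rate}
\eps_N(p)=
\begin{cases}
N^{-2/(p+2)} & {\rm if} \ \ p \leq 3, \\
N^{-2/(2p-1)} & {\rm if} \ \ p \geq 3.
\end{cases}
\end{equation}

\begin{Theorem} \label{thm:main}
For every $s>0$ and $d \geq 1$ there are positive constants $c_1,c_2$ and $N_0$ for which the following holds. If $N \geq N_0$ then
$$
c_1 \eps_N(d/s) \leq V_N(H^s_d) \leq c_2 \eps_N(d/s).
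$$
Moreover, there is a procedure such that for every law of $(X,Y)$ and every $0<\delta \leq 1/16$, with probability at least $1-\delta$,
\begin{equation} \label{eq:main}
{\cal E}(\tilde f) \leq c_2 \min\left\{1, \ \eps_N(d/s)+\frac{\log(1/\delta)}{N}\right\}.
\end{equation}
For no such $\delta$ is there a procedure that satisfies \eqref{eq:main} for every law with $c_1$ in place of $c_2$.
\end{Theorem}

For Lipschitz functions of three variables the rate is $N^{-2/5}$, as in the well-specified problem, while the previous bound was $N^{-1/3}$. With four variables it is $N^{-2/7}$, strictly between the previous bounds $N^{-1/3}$ and $N^{-1/4}$.

The proof uses only two features of the H\"older ball.

\begin{Definition} \label{def:cellular}
Let $p>0$ and let $K$ be a positive integer. A class $F$ is $(p,K)$-cellular if there are measurable partitions ${\cal P}_j$ of $\Omega$ with $|{\cal P}_j| \leq K2^{pj}$, and measurable functions $\phi_{j,\alpha}:\Omega \to [-1,1]$, such that every $f \in F$ has a representation
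\begin{equation} \label{eq:expansion}
f=\sum_{j=0}^\infty 2^{-j} \sum_{\alpha=1}^K v_{j,\alpha}\phi_{j,\alpha},
\end{equation}
in which each $v_{j,\alpha}:\Omega \to [-K,K]$ is constant on the cells of ${\cal P}_j$.

Given $0<\kappa \leq 1/2$, the class is $(p,\kappa)$-rich if for every $0<\gamma \leq \kappa$ there is a finite set $T \subset \Omega$ with $|T| \geq \kappa\gamma^{-p}$, such that every element of $\{-\gamma,\gamma\}^T$ is the restriction of a function in $F$.
\end{Definition}

\begin{Theorem} \label{thm:general}
The upper bounds of Theorem \ref{thm:main} hold, with $p$ in place of $d/s$, for every $(p,K)$-cellular class, with constants that depend only on $p$ and $K$. The lower bounds hold for every $(p,\kappa)$-rich class, with constants that depend only on $p$ and $\kappa$.
\end{Theorem}

Together with a simple example based on parity functions, this identifies exactly which bounds on the regret follow from the exponent $p$.

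\begin{Corollary} \label{cor:range}
Let $p>2$. If $F$ is $(p,\kappa)$-rich and satisfies \eqref{eq:entropy}, then for all large $N$,
$$
c_1\eps_N(p) \leq V_N(F) \leq c_2N^{-1/p}.
$$
Each of the two rates is attained by a convex, centrally symmetric class of this kind.
\end{Corollary}

Hence the upper bound in Theorem \ref{thm:RST} cannot be improved in general, but when $p>2$ entropy does not determine the rate.

It is natural to ask which part of \eqref{eq:rate} is due to the unknown design, and whether it is necessary to leave the class. Let $\bar\eps_N(p)$ be $N^{-2/(p+2)}$ if $p<4$, $N^{-1/3}\log^{4/3}(eN)$ if $p=4$, and $N^{-1/(p-1)}$ if $p>4$.

\begin{Theorem} \label{thm:uniform}
Let $F=H^s_d$.
\begin{description}
\item{1.} If $\mu$ has a density bounded by $D$, the procedure of Theorem \ref{thm:main} satisfies \eqref{eq:main} with $\bar\eps_N$ in place of $\eps_N$ and a constant that also depends on $D$.
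\item{2.} Suppose that $\mu$ is known to be uniform. If $d \neq 4s$, every procedure has a worst-case expected excess risk of at least $c(s,d)\bar\eps_N(d/s)$. For all $s$ and $d$, that of a proper procedure is at least $c(s,d)N^{-s/d}$.
\end{description}
\end{Theorem}

The lower bounds in the second part use familiar constructions and are included for comparison. We do not determine the power of the logarithm for the uniform design when $d=4s$. The three situations are summarized below.

\begin{center}
\begin{tabular}{lcc}
 & transition & rate beyond it \\ \hline
proper procedures & $d=2s$ & $N^{-s/d}$ \\
all procedures, arbitrary design & $d=3s$ & $N^{-2s/(2d-s)}$ \\
all procedures, uniform design & $d=4s$ & $N^{-s/(d-s)}$
\end{tabular}
\end{center}

The starting point of the upper bound is the idea behind Mendelson's aggregation procedure \cite{Men}, which descends from \cite{Aud,LM}. By the uniform convexity of $L_2$, the risk of a midpoint is smaller than the average risk of its endpoints by a multiple of their squared distance, and this saving can pay for errors made elsewhere. In \cite{Men} it pays for crude empirical estimates in a heavy-tailed class. Here it pays for replacing $F$ by a net whose mesh may be as large as the square root of the desired accuracy. The only first-order error that survives is the correlation of the residual with the fine-scale part of a function in $F$.

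Estimating that correlation uniformly over $F$ costs $N^{-1/p}$, and we never estimate it. We show instead that if it is large, then a shrunken histogram of the residuals lowers the risk by at least as much. The histogram may have far more cells than there are observations, and it does not approximate the best function in $F$. It is useful because its values on the few occupied cells may be much larger than the oscillation of a function in $F$ on a cell. Related uses of a very weak signal are blockwise Stein shrinkage (see \cite{Tsy}) and weak learning by memorization \cite{GKS}.

\vskip0.4cm
A word on notation. The letters $c,c_1,\ldots$ stand for positive constants that need not be the same at each appearance. We write $A \lesssim B$ for $A \leq cB$, where $c$ depends only on the fixed parameters of the statement at hand ($p,K,\kappa,s,d,D$), and $A \sim B$ if also $B \lesssim A$. The norm $\|\cdot\|$ is that of $L_2(\mu)$ unless stated otherwise, and $P_N$ is the empirical mean. The risk of a random function is always computed conditionally on that function.

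\section{The aggregation procedure} \label{sec:procedure}
The procedure has three stages: it aggregates a net of $F$, forms histograms of the residuals, and aggregates the corrected functions. Each stage uses its own sample of size $N$. Replacing $N$ by $\lfloor N/3 \rfloor$ at the end affects only the constants.

The first and third stages rely on a version of the midpoint argument in which part of the saving is kept for later use.

\begin{Lemma} \label{lemma:geometry}
Let $G$ be a finite subset of an inner-product space and let $y$ be a point in that space. Let $(g_1,g_2)$ minimize
$$
S(u,v)=\left\|y-\frac{u+v}{2}\right\|^2+\frac{1}{8}\|u-v\|^2
$$
in $G \times G$, and put $h=(g_1+g_2)/2$. Then for every $g \in G$,
$$
\|y-h\|^2 \leq \|y-g\|^2-\frac{1}{4}\|h-g\|^2.
$$
\end{Lemma}

\proof
By the parallelogram law, $S(u,v)=\frac12\|y-u\|^2+\frac12\|y-v\|^2-\frac18\|u-v\|^2$. Using minimality and the parallelogram law again,
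\begin{align*}
\|y-h\|^2+\frac18\|g_1-g_2\|^2 & = S(g_1,g_2) \leq S(g,g_1)+S(g,g_2)-S(g_1,g_2)
\\
& = \|y-g\|^2-\frac18\left(\|g-g_1\|^2+\|g-g_2\|^2-\|g_1-g_2\|^2\right)
\\
& = \|y-g\|^2-\frac14\|g-h\|^2+\frac{1}{16}\|g_1-g_2\|^2.
\end{align*}
\endproof

Given a finite class $G$ and a sample ${\cal D}$ of size $N$, let ${\rm Mid}(G,{\cal D})$ be the midpoint of a pair in $G \times G$ that minimizes $P_N(Y-(u+v)/2)^2+\frac18P_N(u-v)^2$. This is the $Q$-aggregation criterion \cite{LR} restricted to midpoints. Inequalities with a negative quadratic term are known for the star algorithm \cite{LRS} and for other estimators \cite{KRV}; we prove the form we need.

\begin{Lemma} \label{lemma:midpoint}
There is an absolute constant $c$ for which the following holds. Let $G$ be a finite class of functions bounded by $b \geq 1$, set $h={\rm Mid}(G,{\cal D})$ and let $t>0$. With probability at least $1-e^{-t}$, for every $g \in G$,
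$$
R(h) \leq R(g)-\frac18\|h-g\|^2+cb^2\,\frac{\log|G|+t}{N}.
$$
\end{Lemma}

\proof
Fix $g \in G$ and a midpoint $w$ of two elements of $G$, and let
$$
Z=(w(X)-Y)^2-(g(X)-Y)^2+\frac14(w-g)^2(X).
$$
Then $|Z| \leq 5b|w-g|(X)$, so $|Z| \leq 10b^2$ and $\E Z^2 \leq 25b^2\|w-g\|^2$. By Bernstein's inequality \cite{BLM}, with probability at least $1-e^{-x}$,
$$
\E Z \leq P_NZ+\frac18\|w-g\|^2+\frac{c_1b^2x}{N}.
$$
Take $x=t+3\log|G|$ and a union bound over $w$ and $g$. For $w=h$, Lemma \ref{lemma:geometry} applied in $\R^N$ gives $P_NZ \leq 0$.
\endproof

\subsection{The net and the corrections}
Let $F$ be $(p,K)$-cellular and set
$$
j_0=\left\lceil \frac{\log_2N}{p+2} \right\rceil, \ \ \ \ j_1=\lceil \log_2N \rceil, \ \ \ \ a_j=2^{-j_0-|j-j_0|}, \ \ \ \ \rho_j=\frac{2^{pj}}{N}.
$$
Up to a constant, $\rho_j$ bounds the number of cells per observation at level $j$. Note that
\begin{equation} \label{eq:j0}
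4^{-j_0} \leq N^{-2/(p+2)}, \ \ \ \ \rho_{j_0} \leq 2^pN^{-2/(p+2)}, \ \ \ \ \sum_{j \geq 0}a_j \leq 3 \cdot 2^{-j_0}.
\end{equation}

Let $G$ be the set of all functions of the form \eqref{eq:expansion} in which $v_{j,\alpha}=0$ for $j>j_0$, and $v_{j,\alpha}$ takes values in $[-K,K] \cap 4^{j-j_0}\mathbb{Z}$ for $j \leq j_0$. These functions are bounded by $b=2K^2$, and
\begin{equation} \label{eq:size}
\log|G| \leq \sum_{j \leq j_0}K^22^{pj}\log(2K4^{j_0-j}+1) \lesssim 2^{pj_0}.
\end{equation}
Rounding the coefficients of $f \in F$ yields some $g \in G$ for which
\begin{equation} \label{eq:remainder}
f-g=\sum_{j=0}^\infty a_j\sum_{\alpha=1}^K v'_{j,\alpha}\phi_{j,\alpha},
\end{equation}
where again $v'_{j,\alpha}$ is bounded by $K$ and constant on the cells of ${\cal P}_j$.

\begin{Definition} \label{def:procedure}
Let ${\cal D}_1,{\cal D}_2,{\cal D}_3$ be independent samples of size $N$, and let $N'$ be an independent Poisson variable with mean $N/2$.
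\begin{description}
\item{1.} Set $h={\rm Mid}(G,{\cal D}_1)$.
\item{2.} For $j \leq j_1$, $\alpha \leq K$ and $Q \in {\cal P}_j$, let $\hat\theta_Q$ be the average of
$$
Z_{j,\alpha}=\frac{(Y-h(X))\phi_{j,\alpha}(X)}{2b}
$$
over those among the first $\min\{N',N\}$ points of ${\cal D}_2$ for which $X \in Q$. If there are none, put $\hat\theta_Q=0$. Set
$$
u_{j,\alpha}=2b\,\phi_{j,\alpha}\sum_{Q \in {\cal P}_j}\hat\theta_Q\IND_Q.
$$
\item{3.} Let $G'=\{h+\tau u_{j,\alpha} : j \leq j_1, \ \alpha \leq K, \ \tau=0,\frac1N,\frac2N,\ldots,1\}$ and return $\tilde f={\rm Mid}(G',{\cal D}_3)$.
\end{description}
\end{Definition}

The Poisson variable is there only to make the cells independent. Observe that $|Z_{j,\alpha}| \leq 1$. For every $j \geq 0$ and $\alpha \leq K$, and conditionally on ${\cal D}_1$, put $\theta_Q=\E(Z_{j,\alpha}|X \in Q)$, ignoring cells of measure zero. With sums over $Q \in {\cal P}_j$, set
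\begin{align*}
\beta_{j,\alpha} & =\sum \mu(Q)|\theta_Q|, & A_{j,\alpha} & =\sum \mu(Q)\theta_Q^2\left(1-e^{-N\mu(Q)/2}\right),
\\
L_{j,\alpha} & =\sum \mu(Q)\theta_Q\hat\theta_Q, & W_{j,\alpha} & =\sum \mu(Q)\hat\theta_Q^2,
\end{align*}
the last two only for $j \leq j_1$. All four are at most $1$ in absolute value. The first measures the correlation that a function in $F$ can exploit at level $j$, and the second measures the part of it that is visible in the sample.

\begin{Definition} \label{def:event}
For $\eta>0$, let ${\cal A}_\eta$ be the event on which
\begin{description}
\item{$\bullet$} for every $g \in G$, $R(h) \leq R(g)-\frac18\|h-g\|^2+\eta$;
\item{$\bullet$} for every $j \leq j_1$ and $\alpha \leq K$,
$$
L_{j,\alpha} \geq \frac{A_{j,\alpha}}{2}-\eta \ \ \ {\rm and} \ \ \ W_{j,\alpha} \leq 2A_{j,\alpha}+150K\rho_j+\eta;
$$
\item{$\bullet$} $R(\tilde f) \leq \min_{w \in G'}R(w)+\eta$.
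\end{description}
\end{Definition}

We call the design {\it $D$-regular} if $\mu(Q) \leq D2^{-pj}$ for every $j$ and every $Q \in {\cal P}_j$.

\begin{Theorem} \label{thm:procedure}
On ${\cal A}_\eta$ one has ${\cal E}(\tilde f) \lesssim \eps_N(p)+\eta$. If the design is $D$-regular, then on the same event ${\cal E}(\tilde f) \lesssim \bar\eps_N(p)+\eta$.
\end{Theorem}

The proof is deterministic. The probability of ${\cal A}_\eta$ is estimated in Section \ref{sec:event}.

\subsection{Proof of Theorem \ref{thm:procedure}}
Let $\eps$ be $\eps_N(p)$ for the first claim and $\bar\eps_N(p)$ for the second. In both cases $\eps \geq N^{-2/(p+2)} \geq 1/N$. Set
$$
\Gamma=R(h)-\min_{w \in G'}R(w) \ \ \ {\rm and} \ \ \ \Lambda=\Gamma+\eps+\eta.
$$
Thus $\Gamma$ is the improvement made by the best correction, and $\Gamma \geq 0$ because $h \in G'$. We will bound ${\cal E}(h)$ in terms of the correlations $\beta_{j,\alpha}$, and these in terms of $\Lambda$.

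\begin{Lemma} \label{lemma:linear}
On ${\cal A}_\eta$,
$$
{\cal E}(h) \lesssim \eps+\eta+\sum_{j \geq 0}a_j\sum_{\alpha=1}^K\beta_{j,\alpha}.
$$
\end{Lemma}

\proof
Fix $f \in F$, let $g$ be as in \eqref{eq:remainder} and put $\xi=Y-h(X)$. Then
\begin{align*}
R(g)-R(f) & = 2\E\xi(f-g)(X)+2\langle h-g,f-g \rangle-\|f-g\|^2
\\
& \leq 2\E\xi(f-g)(X)+\frac18\|h-g\|^2+7\|f-g\|^2.
\end{align*}
The term $\frac18\|h-g\|^2$ need not be small, but it is cancelled by the saving in the first condition of Definition \ref{def:event}. Hence
$$
R(h)-R(f) \leq \eta+7\|f-g\|^2+2\E\xi(f-g)(X).
$$
By \eqref{eq:j0} and \eqref{eq:remainder}, $\|f-g\|^2 \lesssim 4^{-j_0} \leq \eps$. Finally, $v'_{j,\alpha}$ is constant on the cells of ${\cal P}_j$, and so $\E\xi(v'_{j,\alpha}\phi_{j,\alpha})(X) \leq 2bK\beta_{j,\alpha}$.
\endproof

\begin{Lemma} \label{lemma:correlation}
On ${\cal A}_\eta$, for every $j \leq j_1$ and $\alpha \leq K$,
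\begin{equation} \label{eq:correlation}
\beta_{j,\alpha} \lesssim \Lambda^{1/2}+\Lambda^{1/4}\rho_j^{1/4}+\Lambda^{1/4}\rho_j^{1/2}.
\end{equation}
If the design is $D$-regular, the last term may be omitted.
\end{Lemma}

\proof
We drop the indices. Since $1-e^{-\lambda} \geq \lambda/(1+\lambda)$, the Cauchy-Schwarz inequality gives
\begin{equation} \label{eq:CS}
\beta^2 \leq A\sum_Q\left(\mu(Q)+\frac2N\right) \lesssim (1+\rho)A.
\end{equation}
Next, $\E\xi u(X)=4b^2L$ and $\|u\|^2 \leq 4b^2W$, and therefore
$$
R(h)-R(h+\tau u) \geq 4b^2(2\tau L-\tau^2W).
$$
It follows that $2\tau L-\tau^2W \leq \Gamma$ for $\tau=0,1/N,\ldots,1$. This function of $\tau$ is $4$-Lipschitz on $[0,1]$, so it is at most $\Gamma+4/N \leq 4\Lambda$ on the whole interval. If $L>0$, the choice $\tau=\min\{1,L/W\}$ shows that $\min\{L,L^2/W\} \leq 4\Lambda$. Thus, whatever the sign of $L$, one has $L \leq 4\Lambda+2\sqrt{\Lambda W}$. As $A \leq 2L+2\eta$,
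\begin{equation} \label{eq:A}
A \lesssim \Lambda+\sqrt{\Lambda W}.
\end{equation}

Suppose that $\rho \leq 1$. Substituting $W \lesssim A+\rho+\Lambda$ in \eqref{eq:A} and absorbing $\sqrt{\Lambda A}$ yields $A \lesssim \Lambda+\sqrt{\Lambda\rho}$. By \eqref{eq:CS}, $\beta^2$ satisfies the same bound.

Suppose that $\rho>1$. Since $W \leq 1$ and $A \leq 1$, \eqref{eq:A} implies that $A \lesssim \sqrt\Lambda$, and so $\beta^2 \lesssim \rho\sqrt\Lambda$. This proves \eqref{eq:correlation}. If in addition the design is $D$-regular, then $W \leq D/\rho$, because at most $N$ cells are occupied. In that case \eqref{eq:CS} and \eqref{eq:A} give $\beta^2 \lesssim \Lambda\rho+\sqrt{\Lambda\rho}$, and since $\beta \leq 1$ it follows that $\beta^2 \lesssim \sqrt{\Lambda\rho}$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:procedure}.}
We claim that for every $\alpha$,
\begin{equation} \label{eq:sum}
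\sum_{j \geq 0}a_j\beta_{j,\alpha} \lesssim \sqrt{\eps\Lambda}.
\end{equation}
If $j \leq j_0$ then $\rho_j \lesssim \min\{1,\eps\}$ by \eqref{eq:j0}. Hence $\beta_{j,\alpha} \lesssim \sqrt\Lambda$, and these levels contribute $\lesssim \sqrt{\eps\Lambda}$. If $j>j_0$ then $a_j=2^{-j} \leq \sqrt\eps$. Since $\beta_{j,\alpha} \leq 1$, the levels $j>j_0$ with $2^{-j}<\eps$ contribute at most $2\eps$.

The remaining levels form the set $I=\{j>j_0 : 2^{-j} \geq \eps\}$, and none of them exceeds $j_1$. In view of Lemma \ref{lemma:correlation} and of $\eps^{3/4}\Lambda^{1/4} \leq \sqrt{\eps\Lambda}$, it is enough to show that
\begin{equation} \label{eq:two-sums}
\sum_{j \in I}2^{-j}\rho_j^{1/4} \lesssim \eps^{3/4} \ \ \ {\rm and} \ \ \ \sum_{j \in I}2^{-j}\rho_j^{1/2} \lesssim \eps^{3/4},
\end{equation}
and for a regular design only the first estimate is needed.

Let $\eps=\eps_N(p)$. By \eqref{eq:rate}, $1/N \leq \eps^{(p+2)/2}$ and $1/N \leq \eps^{p-1/2}$. In other words, $r^{3-p}/N \leq \eps^{5/2}$ at $r=\sqrt\eps$ and at $r=\eps$. By monotonicity the same holds between these points, and therefore $\rho_j \leq \eps^{5/2}2^{3j}$ for $j \in I$. The two sums in \eqref{eq:two-sums} are then at most
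$$
\eps^{5/8}\sum_{2^{-j} \leq \sqrt\eps}2^{-j/4} \lesssim \eps^{3/4} \ \ \ {\rm and} \ \ \ \eps^{5/4}\sum_{2^{-j} \geq \eps}2^{j/2} \lesssim \eps^{3/4}.
$$

Now let $\eps=\bar\eps_N(p)$. The first sum equals $N^{-1/4}\sum_{j \in I}2^{j(p/4-1)}$. Up to a constant, it is at most $N^{-1/4}2^{j_0(p/4-1)}$ if $p<4$, $N^{-1/4}\log(eN)$ if $p=4$, and $N^{-1/4}\eps^{1-p/4}$ if $p>4$. Each of these is at most $\eps^{3/4}$, and \eqref{eq:sum} is proved.

By Lemma \ref{lemma:linear} and \eqref{eq:sum},
$$
{\cal E}(h) \leq c_1\left(\eps+\eta+\sqrt{\eps\Lambda}\right) \leq \Lambda+c_2(\eps+\eta) = \Gamma+c_3(\eps+\eta).
$$
The third condition in Definition \ref{def:event} states that ${\cal E}(\tilde f) \leq {\cal E}(h)-\Gamma+\eta$, and the two occurrences of $\Gamma$ cancel.
\endproof

\section{The event ${\cal A}_\eta$} \label{sec:event}
In this section we prove the following estimate.

\begin{Theorem} \label{thm:event}
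There is a constant $c=c(p,K)$ such that if $1 \leq t \leq N/6$ and $\eta=c(N^{-2/(p+2)}+t/N)$, then $Pr({\cal A}_\eta) \geq 1-5e^{-t}$.
\end{Theorem}

Only the second condition in Definition \ref{def:event} requires work. The important point is that the lower bound on $L_{j,\alpha}$ does not involve the number of cells.

\subsection{An estimate for a single cell}
\begin{Lemma} \label{lemma:cell}
There is an absolute constant $c$ for which the following holds. Let $Z_1,Z_2,\ldots$ be independent copies of a $[-1,1]$-valued variable with mean $\theta$, and let $k$ be an independent Poisson variable with mean $\lambda>0$. Let $\hat\theta$ be the average of $Z_1,\ldots,Z_k$, with $\hat\theta=0$ if $k=0$. Then $\E\hat\theta=(1-e^{-\lambda})\theta$, and for every $y \in \R$,
$$
\E\exp\left(\frac{\lambda(\hat\theta-\theta)^2}{32}\right) \leq 3, \ \ \ \ \ \E\exp\left(y(\hat\theta-\E\hat\theta)\right) \leq \exp\left(\frac{cy^2}{1+\lambda}\right).
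$$
\end{Lemma}

\proof
The formula for the mean follows by conditioning on $k$. The event $\{k<\lambda/2\}$ has probability at most $e^{-\lambda/8}$ and $(\hat\theta-\theta)^2 \leq 4$, so this event contributes at most $1$ to the first expectation. Conditionally on a value $k \geq \lambda/2$, Hoeffding's lemma shows that $\hat\theta-\theta$ is subgaussian with variance factor $1/k$. Hence the conditional expectation of $\exp(k(\hat\theta-\theta)^2/4)$ is at most $\sqrt2$, and the first inequality follows.

That inequality and the bound $|\hat\theta-\theta| \leq 2$ imply that $\|\hat\theta-\theta\|_{\psi_2} \lesssim (1+\lambda)^{-1/2}$. Centring increases the $\psi_2$ norm by at most an absolute factor, and the second inequality is the usual bound on the Laplace transform of a centred subgaussian variable (see \cite{Ver}, Chapter 2).
\endproof

\subsection{Proof of Theorem \ref{thm:event}}
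By \eqref{eq:j0} and \eqref{eq:size}, $N^{-1}\log|G| \lesssim N^{-2/(p+2)}$. The class $G'$ is independent of ${\cal D}_3$, is bounded by $3b$, and has at most $K(j_1+1)(N+1)$ elements. By Lemma \ref{lemma:midpoint}, each of the first and third conditions in Definition \ref{def:event} fails with probability at most $e^{-t}$.

Condition on ${\cal D}_1$, extend ${\cal D}_2$ to an infinite independent sequence, and compute the histograms from its first $N'$ points. This changes them only if $N'>N$, which has probability at most $e^{-N/6} \leq e^{-t}$. Fix $j$ and $\alpha$. The variables $(\hat\theta_Q)_{Q \in {\cal P}_j}$ are now independent, and each is as in Lemma \ref{lemma:cell} with $\lambda_Q=N\mu(Q)/2$.

It follows that $\E L=A$, and that $L-A$ is subgaussian with a variance factor of the order of at most
$$
\sum_Q\frac{\mu(Q)^2\theta_Q^2}{1+\lambda_Q}=\frac2N\sum_Q\mu(Q)\theta_Q^2\frac{\lambda_Q}{1+\lambda_Q} \leq \frac{2A}{N}.
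$$
Thus, with probability at least $1-e^{-x}$,
$$
L \geq A-c_1\sqrt{\frac{Ax}{N}} \geq \frac A2-\frac{c_2x}{N}.
$$
By independence and Markov's inequality, with probability at least $1-e^{-x}$,
$$
\sum_Q\lambda_Q(\hat\theta_Q-\theta_Q)^2 \leq 32\left(|{\cal P}_j|\log3+x\right).
$$
Also, $\mu(Q)e^{-\lambda_Q} \leq 2/N$, and so $\sum_Q\mu(Q)\theta_Q^2 \leq A+2|{\cal P}_j|/N$. Therefore
$$
W \leq 2\sum_Q\mu(Q)\theta_Q^2+2\sum_Q\mu(Q)(\hat\theta_Q-\theta_Q)^2 \leq 2A+150K\rho_j+\frac{128x}{N}.
$$
It remains to take $x=t+\log(K(j_1+1))$ and a union bound over $j$ and $\alpha$.
\endproof

\section{Lower bounds} \label{sec:lower}
A lower bound must show more than that the best function in $F$ is hard to find. It must also rule out the compensation exploited in Section \ref{sec:procedure}. We therefore compare both the class and the procedure with the zero function. Set
$$
\gain(f)=R(0)-R(f)=2\E Yf(X)-\|f\|^2.
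$$
From here on the law of $(X,Y)$ is drawn at random, and the expected gain of a procedure includes an average over that choice.

\begin{Lemma} \label{lemma:reduction}
There is an absolute constant $c$ for which the following holds. Let $\Delta \geq c/N$. Assume that $\sup_{f \in F}\gain(f) \geq \Delta$ for every realization of the law, and that every procedure that uses $2N$ observations has expected gain at most $\Delta/8$. Then every procedure that uses $N$ observations satisfies $\E\,{\cal E}(\tilde f) \geq \Delta/2$ and $Pr({\cal E}(\tilde f) \geq \Delta/2) \geq 1/2$.
\end{Lemma}

\proof
The first claim holds because ${\cal E}(\tilde f) \geq \Delta-\gain(\tilde f)$. For the second, we may assume that $|\tilde f| \leq 1$, since truncation does not increase the risk. Let $h={\rm Mid}(\{0,\tilde f\},{\cal D})$ for a new sample ${\cal D}$ of size $N$. Integrating the tail estimate in Lemma \ref{lemma:midpoint},
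$$
\E\max\{0,\gain(\tilde f)\} \leq \E\,\gain(h)+\frac{c_1}{N} \leq \frac\Delta4,
$$
and Markov's inequality completes the proof.
\endproof

\subsection{Decoys}
Suppose that $X$ is uniform on $M$ points that carry fixed random signs. With $n$ observations, memorization gains about $n/M$, and this leads to the exponent $1/(p-1)$ in Theorem \ref{thm:RST}. To reduce the gain we add heavy points with random labels. A heavy point that is seen once looks like a light one, and trusting its label is expensive. A similar masking of light elements by heavy ones is used in lower bounds for closeness testing \cite{BFRSW}.

Let $T$ be a set of $M$ points. Draw $\sigma$ uniformly from $\{-1,1\}^T$, and independently draw $z_1,\ldots,z_{2n}$, independent and uniform in $T$. Given these, generate $(X,Y)$ from a hidden index $I$:
\begin{description}
\item{$\bullet$} with probability $1/2$, $I=0$, $X$ is uniform in $T$ and $Y=\sigma(X)$;
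\item{$\bullet$} with probability $1/2$, $I$ is uniform in $\{1,\ldots,2n\}$, $X=z_I$ and $Y$ is an independent random sign.
\end{description}

\begin{Lemma} \label{lemma:decoy}
For this random law, $\gain(\gamma\sigma)=\gamma-\gamma^2$, and every procedure that uses $n$ observations has expected gain at most $4n^2/M^2$.
\end{Lemma}

\proof
For every function $f$,
\begin{equation} \label{eq:gain}
\gain(f)=\frac1M\sum_{x \in T}\sigma(x)f(x)-\frac{1}{2M}\sum_{x \in T}f^2(x)-\frac{1}{4n}\sum_{k=1}^{2n}f^2(z_k),
\end{equation}
which gives the first claim.

Assume again that $|\tilde f| \leq 1$, and let $(I_i,X_i,Y_i)_{i=1}^n$ be the sample together with its hidden indices. Let $(X',Y')$ be uniform in $T \times \{-1,1\}$ and independent of everything else. Run the procedure with $(X',Y')$ in place of the $i$-th observation, and let $U_i$ be the absolute value of its output at $X'$. We compare both the first and the last term of \eqref{eq:gain} with the variables $U_i$. Put ${\cal G}_i=(I_k,X_k,Y_k)_{k \neq i}$, and note that $I_i$ is independent of ${\cal G}_i$.

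Fix $x \in T$. The event that no $i$ satisfies both $I_i=0$ and $X_i=x$ does not depend on $\sigma$, and on that event a change in the sign $\sigma(x)$ leaves the sample unchanged. The event therefore contributes nothing to $\E\sigma(x)\tilde f(x)$, and
$$
\E\sum_{x \in T}\sigma(x)\tilde f(x) \leq \sum_{i=1}^n\E\IND_{\{I_i=0\}}|\tilde f(X_i)|.
$$
Conditionally on ${\cal G}_i$ and on $I_i=0$, the point $X_i$ is uniform in $T$. Each value of $(X_i,Y_i)$ thus has conditional probability at most $1/M$, which is twice its probability under the law of $(X',Y')$. Since $Pr(I_i=0)=1/2$, the $i$-th term is at most $\E U_i$.

Let $B_i$ be the event that $I_i \neq 0$ and $I_i \neq I_k$ for every $k \neq i$. There are $2n$ nonzero indices, so $Pr(B_i|{\cal G}_i) \geq 1/4$. On $B_i$, the point $z_{I_i}$ has not been used by any other observation. Hence, conditionally on ${\cal G}_i$ and $B_i$, the pair $(X_i,Y_i)$ is uniform in $T \times \{-1,1\}$. The indices $I_i$ for which $B_i$ occurs are distinct, and so
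$$
\E\sum_{k=1}^{2n}\tilde f^2(z_k) \geq \sum_{i=1}^n\E\IND_{B_i}\tilde f^2(X_i) \geq \frac14\sum_{i=1}^n\E U_i^2.
$$
Substituting the two estimates in \eqref{eq:gain},
$$
\E\,\gain(\tilde f) \leq \sum_{i=1}^n\E\left(\frac{U_i}{M}-\frac{U_i^2}{16n}\right) \leq n \cdot \frac{4n}{M^2}.
$$
\endproof

\subsection{A well-specified family}
The other branch of \eqref{eq:rate} comes from the classical hypercube construction, which we state in terms of the gain.

\begin{Lemma} \label{lemma:cube}
Let $Q_1,\ldots,Q_M$ be disjoint sets of $\mu$-measure $1/M$, let $|\psi_k| \leq \IND_{Q_k}$ and let $0<\gamma \leq 1/2$. For independent random signs $\sigma_k$, let $Y \in \{-1,1\}$ have the regression function $g_\sigma=\gamma\sum_k\sigma_k\psi_k$. Then $\gain(g_\sigma)=\|g_\sigma\|^2$ does not depend on $\sigma$. If $\gamma^2n/M \leq 1/64$, every procedure that uses $n$ observations has expected gain at most $\|g_\sigma\|^2/8$.
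\end{Lemma}

\proof
One has $\gain(f)=2\langle g_\sigma,f \rangle-\|f\|^2$. The expected gain is therefore maximized by the posterior mean of $g_\sigma$, and is at most $\gamma^2\sum_k\|\psi_k\|^2\E m_k^2$, where $m_k$ is the posterior mean of $\sigma_k$. By Bayes' formula,
$$
m_k=\tanh\left(\sum_{i=1}^n{\rm artanh}\left(\gamma Y_i\psi_k(X_i)\right)\right).
$$
Given $\sigma$, the summands are independent, with second moments at most $4\gamma^2/M$ and means of absolute value at most $2\gamma^2/M$. Writing $a=\gamma^2n/M$ and using $|\tanh y| \leq |y|$, we obtain $\E m_k^2 \leq 4a+4a^2 \leq 1/8$.
\endproof

\section{Proof of Theorem \ref{thm:main}}
We first assemble the general result and then verify its assumptions for the H\"older ball.

\vskip0.3cm
\noindent{\bf Proof of Theorem \ref{thm:general}.}
Let $F$ be cellular. Theorems \ref{thm:procedure} and \ref{thm:event} with $t=\log(5/\delta)$ give \eqref{eq:main} when $t \leq N/6$. Since $|\tilde f| \leq 3b$, one always has ${\cal E}(\tilde f) \lesssim 1$, which covers the remaining values of $\delta$. The procedure does not depend on $\delta$, so integrating the tail gives $V_N(F) \lesssim \eps_N(p)$.

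Let $F$ be rich and put $n=2N$. For $\gamma \leq \kappa$, let $T$ be as in Definition \ref{def:cellular} and set $M=|T| \geq \kappa\gamma^{-p}$.

If $p \leq 3$, take $\gamma=cN^{-1/(p+2)}$, with $c$ small enough that $\gamma^2n/M \leq 1/64$. Apply Lemma \ref{lemma:cube} to the uniform measure on $T$ and the indicators of its points. For large $N$, the assumptions of Lemma \ref{lemma:reduction} hold with $\Delta=\gamma^2$.

If $p>3$, take $\gamma=cN^{-2/(2p-1)}$, with $c$ small enough that
$$
\frac{4n^2}{M^2} \leq \frac{16N^2\gamma^{2p}}{\kappa^2} \leq \frac{\gamma}{16}.
$$
By Lemma \ref{lemma:decoy}, for large $N$ the assumptions of Lemma \ref{lemma:reduction} hold with $\Delta=\gamma/2$.

In both cases $\Delta \sim \eps_N(p)$. Thus $V_N(F) \gtrsim \eps_N(p)$, and for every procedure there is a law under which ${\cal E}(\tilde f) \gtrsim \eps_N(p)$ with probability at least $1/2$.

For the confidence term, let $\gamma^2=\min\{\kappa^2,\log(1/\delta)/(16N)\}$. Let $X$ be a fixed point $x \in T$, and let $Y \in \{-1,1\}$ have mean $\gamma$ or $-\gamma$. Then ${\cal E}(\tilde f)=(\tilde f(x)-\E Y)^2$, which is at least $\gamma^2$ unless $\tilde f(x)$ has the correct sign. The Kullback-Leibler divergence between the two laws of the sample is at most $4N\gamma^2$. By the Bretagnolle-Huber inequality (see \cite{Tsy}), under one of them the sign is wrong with probability at least $e^{-4N\gamma^2}/4 \geq \delta^{1/4}/4>\delta$. Taking the larger of the two lower bounds completes the proof.
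\endproof

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Put $p=d/s$, and let ${\cal P}_j$ be the partition of $[0,1]^d$ into dyadic cubes of side $r_j=2^{-\lceil j/s \rceil}$. These partitions are nested and $|{\cal P}_j| \leq 2^d2^{pj}$. For $f \in H^s_d$, let $f_j$ coincide on each $Q \in {\cal P}_j$ with the Taylor polynomial of degree $\ell$ of $f$ at the centre $x_Q$, and put $f_{-1}=0$. By Taylor's theorem, $\|f-f_j\|_\infty \lesssim r_j^s \leq 2^{-j}$. Hence $f=\sum_{j \geq 0}(f_j-f_{j-1})$, and on each $Q \in {\cal P}_j$ the $j$-th term is a polynomial of degree at most $\ell$ that is bounded by $c2^{-j}$. All norms on such polynomials on a unit cube are equivalent, so its coefficients in the monomials $((x-x_Q)/r_j)^\alpha$ are $\lesssim 2^{-j}$. Let $\phi_{j,\alpha}$ be equal to that monomial on each $Q \in {\cal P}_j$. After adding zero functions if needed, this shows that $H^s_d$ is $(p,K)$-cellular with $K=K(s,d)$.

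Next, fix a smooth function $\psi$ with compact support in $(0,1)^d$ that is orthogonal to the polynomials of degree at most $\ell$ and satisfies $\max\psi=\|\psi\|_\infty=1$. A suitable multiple of a derivative of order $\ell+1$ of a bump function will do. Divide $[0,1]^d$ into $M=k^d$ equal cubes, let $\psi_Q$ be $\psi$ transported to the cube $Q$, and for signs $\sigma_Q$ put $\psi_\sigma=\sum_Q\sigma_Q\psi_Q$. By scaling, there is a constant $0<c_0(s,d) \leq 1/2$ such that
\begin{equation} \label{eq:bumps}
\gamma\psi_\sigma \in H^s_d \ \ \ {\rm whenever} \ \ \ 0 \leq \gamma \leq c_0k^{-s}.
\end{equation}
Given $\gamma \leq c_0$, take $k=\lfloor (c_0/\gamma)^{1/s} \rfloor$ and choose in each cube a point at which $\psi_Q=1$. These points show that $H^s_d$ is $(p,\kappa)$-rich with $\kappa=\kappa(s,d)$, and Theorem \ref{thm:general} applies.
\endproof

\subsection{Proof of Corollary \ref{cor:range}}
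The two inequalities follow from Theorems \ref{thm:general} and \ref{thm:RST}, and the lower rate is attained by $H^{1/p}_1$.

For the upper rate, let $m_k=\lceil 2^{pk} \rceil$ and let $\Omega$ be the disjoint union of the vector spaces $\Omega_k=\mathbb{F}_2^{m_k}$, $k \geq 1$. For $a,x \in \Omega_k$ put $\chi_a(x)=(-1)^{\langle a,x \rangle}$. Let $F$ consist of the functions whose restriction to each $\Omega_k$ belongs to the convex hull of $\{\pm2^{-k}\chi_a : a \in \Omega_k\}$. This class is convex and centrally symmetric. It is rich, because the characters take every sign pattern on a basis of $\Omega_k$.

To verify \eqref{eq:entropy}, fix $\nu$ and $r$. On the pieces with $2^{-k} \leq r$, approximate by $0$. On each of the others, Maurey's empirical method (see \cite{Ver}) gives an approximation within $r$ in $L_2(\nu(\cdot|\Omega_k))$ by an average of $\lceil 4^{-k}r^{-2} \rceil$ of the functions $\pm2^{-k}\chi_a$. Since $p>2$, the logarithm of the number of approximants is
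$$
\lesssim \sum_{2^{-k}>r}4^{-k}r^{-2}m_k \lesssim r^{-p}.
$$

Let $k$ be the smallest integer for which $m_k \geq N+k+1$, so that $2^{-k} \gtrsim N^{-1/p}$. Draw $a$ uniformly from $\Omega_k$, let $X$ be uniform in $\Omega_k$ and set $Y=\chi_a(X)$. Outside the linear span of $X_1,\ldots,X_N$, the posterior mean of $\chi_a(x)$ is zero. The expected gain of any procedure is therefore at most the measure of that span, and hence at most $2^{N-m_k} \leq 2^{-k-1}$. On the other hand, $\gain(2^{-k}\chi_a) \geq 2^{-k}$. Thus $V_N(F) \geq 2^{-k-1}$.
\endproof

\subsection{Proof of Theorem \ref{thm:uniform}}
The cubes in ${\cal P}_j$ have volume at most $2^{-pj}$, so a design whose density is bounded by $D$ is $D$-regular. The first part follows from Theorems \ref{thm:procedure} and \ref{thm:event} as before.

Let $\mu$ be uniform, and in the notation of \eqref{eq:bumps} put $\gamma=c_0k^{-s}$. Lemma \ref{lemma:cube}, with the smallest $k$ for which $\gamma^2N/M \leq 1/64$, gives a lower bound of the order of $\gamma^2 \sim N^{-2s/(2s+d)}$.

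Now let $Y=\psi_\sigma(X)$ for independent random signs. Then $\gain(\gamma\psi_\sigma) \geq \gamma\|\psi\|^2$, while
$$
\gain(\tilde f)=\sum_Q\int_Q\left(2\sigma_Q\psi_Q\tilde f-\tilde f^2\right).
$$
Condition on $X_1,\ldots,X_N$. If a cube contains no observation, its sign is independent of $\tilde f$ and its term has a nonpositive mean. There are at most $N$ other cubes, and each contributes at most $\|\psi\|^2/M$. If $d>4s$, the smallest $k$ for which $N/M \leq \gamma/2$ gives a lower bound of the order of $\gamma \sim N^{-s/(d-s)}$.

If $\tilde f \in H^s_d$, then by Taylor's theorem and the vanishing moments of $\psi$, each cube contributes at most $c_1\gamma/M$. The smallest $k$ for which $c_1N/M \leq \|\psi\|^2/2$ gives a lower bound of the order of $\gamma \sim N^{-s/d}$.
\endproof

\subsection{A remark on leave-one-out bounds}
Distribution-free risk bounds are often derived from an inequality that holds for every fixed sample, such as a leave-one-out or a sequential regret bound. Theorem \ref{thm:main} cannot be obtained in that way. In a $(p,\kappa)$-rich class, take $N$ points on which every pattern in $\{-\gamma,\gamma\}^N$ is realized, with $\gamma \sim N^{-1/p}$, and label them by independent random signs. A rule that predicts each label from the others has an expected average loss of at least $1$, whereas some function in $F$ has average loss $(1-\gamma)^2$. Hence the worst-case leave-one-out regret is $\gtrsim N^{-1/p}$.

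For a H\"older ball with $p=d/s \geq 3$, accuracy $\eps$ therefore requires at least of the order of $\eps^{-p}$ points in the leave-one-out (transductive) model, but only of the order of $\eps^{-(p-1/2)}$ independent observations. Dughmi, Kalayci and York \cite{DKY} showed that the two models are essentially equivalent for agnostic binary classification, and asked how far the equivalence extends. For the squared loss and unrestricted procedures, it fails by a polynomial factor.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Aud} J.-Y. Audibert, Progressive mixture rules are deviation suboptimal, Advances in Neural Information Processing Systems 20, 2007.

\bibitem{BFRSW} T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith and P. White, Testing closeness of discrete distributions, Journal of the ACM 60, 2013.

\bibitem{BM} L. Birg\'e and P. Massart, Rates of convergence for minimum contrast estimators, Probability Theory and Related Fields 97, 1993.

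\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, {\it Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DKY} S. Dughmi, Y. Kalayci and G. York, Is transductive learning equivalent to PAC learning?, Algorithmic Learning Theory, 2025.

\bibitem{GKS} S. A. Goldman, M. J. Kearns and R. E. Schapire, On the sample complexity of weak learning, Information and Computation 117, 1995.

\bibitem{KRV} V. Kanade, P. Rebeschini and T. Va\v{s}kevi\v{c}ius, Exponential tail local Rademacher complexity risk bounds without the Bernstein condition, Journal of Machine Learning Research 25, 2024.

\bibitem{LM} G. Lecu\'e and S. Mendelson, Aggregation via empirical risk minimization, Probability Theory and Related Fields 145, 2009.

\bibitem{LR} G. Lecu\'e and P. Rigollet, Optimal learning with $Q$-aggregation, Annals of Statistics 42, 2014.

\bibitem{LRS} T. Liang, A. Rakhlin and K. Sridharan, Learning with square loss: localization through offset Rademacher complexity, Conference on Learning Theory, 2015.

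\bibitem{Men} S. Mendelson, On aggregation for heavy-tailed classes, Probability Theory and Related Fields 168, 2017 (arXiv preprint, 2015).

\bibitem{RS} A. Rakhlin and K. Sridharan, Online nonparametric regression, Conference on Learning Theory, 2014.

\bibitem{RST} A. Rakhlin, K. Sridharan and A. B. Tsybakov, Empirical entropy, minimax regret and minimax risk, Bernoulli 23, 2017.

\bibitem{Sto} C. J. Stone, Optimal global rates of convergence for nonparametric regression, Annals of Statistics 10, 1982.

\bibitem{Tsy} A. B. Tsybakov, {\it Introduction to Nonparametric Estimation}, Springer, 2009.

\bibitem{Ver} R. Vershynin, {\it High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}
}

\end{document}
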